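# A short proof that the de Rham cohomology of exploded manifolds is constant in families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Parker's theorem that the de Rham cohomology of exploded manifolds does not change in connected families. The proof does not need the hypothesis "simplicial at infinity", which was added to the theorem after publication. The same local computation gives Poincaré duality without good covers.

## 1. Results

Parker [P1] associates to an exploded manifold $B$ a complex of forms $\Omega^*(B)$, with cohomology $H^*(B)$. His central result is that $H^*(B)$ is constant in connected families, although such families need not be locally trivial. Fibers are compared along *long paths*, recalled in §4.

**Theorem A.** *Let $\hat B\to B_0$ be a family of exploded manifolds and $\gamma:L\to B_0$ a long path. Put $X=\gamma^*\hat B$, and let $B_t$ be its fiber over $t\in L$.*

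*(a) Restriction $H^*(X)\to H^*(B_t)$ is an isomorphism for every $t$.*

*(b) Every closed form on a fiber over an end of $L$ extends to a closed form on $X$.*

*(c) If the family is fiberwise oriented and $\hat\theta\in\Omega^*(X)$ is closed, then $\int_{B_t}\hat\theta$ is independent of $t$.*

*Hence extending from one end and restricting to the other gives a well-defined algebra isomorphism $\Psi_\gamma$, which preserves integration in the oriented case. If $B_0$ is connected, all fibers have isomorphic cohomology algebras.*

**Theorem B.** *Let $B$ be an oriented $N$-dimensional exploded manifold whose polytopes are complete, contain no lines, and are simplicial at infinity (have simplicial recession cones). Then integration gives isomorphisms $H^k(B)\cong H_c^{N-k}(B)^*$. If $B$ is compact, these spaces are finite-dimensional.*

**Previous results.** Parker proves A(b) in [P1, Proposition 11.2]. He proves A(c) and the assertions about $\Psi_\gamma$ in [P1, Proposition 11.4] and its proof. Theorem B, for manifolds with a finite good cover, is [P1, Theorem 5.1]. I know of no other proofs.

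His argument chooses an equivariant atlas and compatible distance functions, then modifies a closed form stratum by stratum until it extends. Independence of the extension is deduced from integration along the fiber and Poincaré duality. Duality in turn requires a construction of good covers and a second modification of forms stratum by stratum. These steps occupy §§4–6, 10 and 11 of [P1], about thirty pages. Because local duality can fail, the post-publication appendix of [P1] restricts Proposition 11.4 to fibers that are simplicial at infinity.

**What is new.** We prove A(a) directly. Near any point of $X$, the total space, the fiber through that point, and the parts of $X$ on either side of that fiber all have the same cohomology: an exterior algebra of constant angular forms. Properness makes this comparison global.

The proof of invariance is finished in §4. It uses no equivariant atlas, good cover, fiber integration or duality. Sections 5 and 6 add Stokes' theorem, A(c) and Theorem B. As a by-product, Theorem A has no hypothesis at infinity and Theorem B has no finiteness hypothesis. No result of [P1] is assumed.

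**Credit.** The homotopy operator of §3 and the moment map of §6 are adapted from [P1], and we prove what we need about them. For moment maps see also [Fu, §4.2]. Deducing constancy from local acyclicity and properness is classical, as is proving duality on stalks. Analogues of Theorem A for log analytic spaces are due to Kajiwara–Nakayama [KN] and Nakayama–Ogus [NO]. We do not use them.

## 2. Definitions and background

We recall the definitions of [P1, P2] in coordinates. As in [P1], spaces are second countable.

**Charts.** Let $P\subset\mathbb R^m$ be an $m$-dimensional polytope, possibly unbounded, cut out by finitely many inequalities $\ell\ge0$. Here $\ell(q)=a+\alpha\cdot q$ with $a\in\mathbb R$ and $\alpha\in\mathbb Z^m$. These are the *complete* polytopes. Polytopes with strict inequalities will occur only in the base $B_0$.

The chart $W=\mathbb R^n\times\mathbf T_P$ has points $(x,\tilde z)$, where
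$$\tilde z_k=e^{r_k+i\phi_k}\mathfrak t^{q_k},\qquad r\in\mathbb R^m,\quad \phi\in(S^1)^m,\quad q\in P .$$
Fixing $q$ gives an ordinary $(n+2m)$-manifold, which we call a *slice*. Forms are written in the frame $dx,dr,d\phi$, and calculus is done slice by slice.

Each such $\ell$ that is nonnegative on $P$ defines a *smooth monomial* $\zeta_\ell$. It equals $e^{\alpha\cdot(r+i\phi)}$ where $\ell(q)=0$, and is $0$ elsewhere. Fix finitely many nonconstant generators $\zeta_j=\zeta_{\ell_j}$ of these monomials, and let $\alpha_j$ be the linear part of $\ell_j$. The image of $(x,\zeta_1,\dots,\zeta_s)$ is a closed subset $\lceil W\rceil\subset\mathbb R^n\times\mathbb C^s$, the *smooth part*. All topological notions refer to the smooth part.

For a nonempty closed face $F$ of $P$, possibly $P$ itself, we use the following notation:

- $q_F$ is a fixed point of the relative interior $F^\circ$;
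- $V_F$ is the tangent space of $F$;
- $R_F$ is the linear span of the recession cone of $F$;
- $\nu(F)=\{j:\ell_j|_F=0\}$.

The *stratum* of $F$ is $\{q\in F^\circ\}$. On it, $\zeta_j\neq0$ exactly for $j\in\nu(F)$. The stratum of $P$ is *central*, and $0\in\lceil W\rceil$ is the *center*. After an integral affine change of coordinates,
$$W_F:=\{q\in F\}=\{\zeta_j\ne0\text{ for }j\in\nu(F)\}\cong \mathbb R^n\times(\mathbb C^*)^{m-\dim F}\times\mathbf T_F. \tag{1}$$
In particular, every point of the smooth part is the center of some chart.

**Regularity.** Put $E_Ff(x,r,\phi,q)=f(x,r,\phi,(q+q_F)/2)$. This operator sets $\zeta_j=0$ for $j\notin\nu(F)$. For a set $\mathcal S$ of faces, let $\Delta_{\mathcal S}=\prod_{F\in\mathcal S}(1-E_F)$. Let $w_{\mathcal S}=\sum|\zeta|$, summed over finitely many generators of the ideal of smooth monomials vanishing on the strata of all $F\in\mathcal S$. We take $w_\emptyset=1$.

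A function $f$ is *regular*, or $C^{\infty,\underline1}$, if every iterated derivative $Df$ in $x,r,\phi$ is continuous and satisfies
$$|\Delta_{\mathcal S}Df|\le C\,w_{\mathcal S}^{\delta}$$
on each compact set, for all $\mathcal S$ and $0<\delta<1$. The best constants $C$ are the *seminorms* of $f$. The $\tilde z$-components of a map between charts are locally of the form $h\,\mathfrak t^a\tilde z^\alpha$, with $h$ regular and $\mathbb C^*$-valued.

**Forms.** The complex $\Omega^*$ consists of the regular forms killed by contraction with integral vectors and with vectors tangent to maps from $\mathbf T_{(0,\infty)}$. On the stratum of $F$, the integral vectors span $\partial_r(V_F)$, where $\partial_r(u)=\sum u_k\partial_{r_k}$. Maps from $\mathbf T_{(0,\infty)}$ into this stratum are monomial, with exponent in the recession cone of $F$. So the condition is
$$\iota_\xi\theta=0\ \text{ on the stratum of }F,\quad\text{for all }\xi\in\partial_r(V_F)+\partial_\phi(R_F). \tag{2}$$
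An *angular form* is a polynomial in the $d\phi_k$ with constant coefficients. By (2), it lies in $\Omega^*(W_F)$ exactly when it lies in $\Lambda^*R_F^\perp$. We write $\Omega_c^*$ for forms with complete support. When all polytopes are complete, this just means compact support.

**Background.** From the basic calculus of exploded manifolds [P2] we use the following facts. Regular functions form an algebra with continuous multiplication, and regular maps compose. Regular vector fields have regular local flows. Charts form a basis of the topology. Families pull back to families.

Smooth functions of $(x,\zeta)$ provide partitions of unity. Hence sheaves of modules over the regular functions are fine, and the Mayer–Vietoris sequence is exact as usual. We also use one textbook fact ([Go, Ch. II, §§3–4], [Iv, Ch. III]).

**(S)** *Let $Z$ be a second countable, locally compact Hausdorff space and $Z_0\subset Z$ a closed set. If a map $\mathcal F^*\to\mathcal G^*$ of bounded complexes of fine sheaves is an isomorphism on stalk cohomology at every point of $Z_0$, then*
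$$\varinjlim_{U\supset Z_0}H^*(\mathcal F^*(U))\xrightarrow{\ \cong\ }\varinjlim_{U\supset Z_0}H^*(\mathcal G^*(U)).$$
*Also, the compactly supported sections of such a complex compute its compactly supported hypercohomology.*

## 3. The local computation

Put $p=q_P$. On $M\times\mathbf T_P$, with $M$ a manifold, let $\Phi_\tau$ be the translation $r\mapsto r+\tau(q-p)$. It is the slice-wise flow of $v=\partial_r(q-p)$. Where $\ell(q)=0$ we have $\alpha\cdot(q-p)=-\ell(p)$. Therefore
$$\Phi_\tau^*\zeta_\ell=e^{-\tau\ell(p)}\zeta_\ell, \tag{3}$$
and $\ell(p)>0$ unless $\ell=0$.

**Lemma 1.** *Let $\theta\in\Omega^*(M\times\mathbf T_P)$. Then $\Phi_\tau^*\theta\to E_P\theta$ in every seminorm as $\tau\to\infty$. Moreover,*
$$K\theta=-\int_0^\infty\Phi_\tau^*\iota_v\theta\,d\tau$$
*lies in $\Omega^*$, and $\theta-E_P\theta=dK\theta+Kd\theta$.*

*Proof.* The statement is local in $M$. We work on the compact sets $\{|x|\le\rho,\ |\zeta_j|\le\rho\}$, which $\Phi_\tau$ maps into themselves for $\tau\ge0$.

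Since $\Phi_\tau$ translates each slice, $\Phi_\tau^*$ commutes with each $D$ and acts on forms coefficient by coefficient. By (3), it commutes with each $E_F$. Also by (3), for $\mathcal S\ne\emptyset$ we have $\Phi_\tau^*w_{\mathcal S}\le e^{-c\tau}w_{\mathcal S}$ with $c>0$. So a regular function $g$ satisfies
$$|\Delta_{\mathcal S}D\Phi_\tau^*g|\le Ce^{-c\delta\tau}w_{\mathcal S}^\delta\qquad(\mathcal S\neq\emptyset).$$
If $g$ vanishes on the central stratum, then $g=\Delta_{\{P\}}g$, so *all* seminorms of $\Phi_\tau^*g$ decay exponentially. Applying this to $\theta-E_P\theta$ proves the first assertion.

The field $v$ need not be continuous, but $\iota_v\theta$ is regular. Indeed, consider the closed set $\{\zeta_j=0\text{ for }j\notin\nu(F)\}$, which is the union of the strata of the faces containing $F$. On it, (2) gives
$$\iota_v\theta=\iota_{\partial_r(q_F-p)}\theta ,$$
and the right side is a regular form. These finitely many closed sets cover the chart. Each is a union of slices and is preserved by setting further $\zeta_j$ to zero. So $\iota_v\theta$ inherits the required continuity and estimates. Taking $F=P$ shows that it vanishes on the central stratum.

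The integral $K\theta$ therefore converges in every seminorm, and it satisfies (2). Cartan's formula on each slice gives the homotopy identity. ∎

A *box of type $F$* is a nonempty subset of $W$ defined by
$$x\in O,\qquad a_j<|\zeta_j|<b_j\ \ (j\in\nu(F)),\qquad |\zeta_j|<b_j\ \ (j\notin\nu(F)),$$
where $O$ is open and convex and $0\le a_j<b_j\le\infty$. The boxes of type $P$ include $W$ and a neighborhood basis of its center. If $U$ is a box of type $P$, then $U\cap W_F$ is a box of type $F$; it is nonempty by (3).

Let $G\subset(S^1)^m$ be a subtorus with Lie algebra $\mathfrak g\subset\mathbb R^m$. Put $U_G=U\cap\{\phi\in G\}$, and let $\Omega^*(U_G)$ consist of the slice-wise restrictions of forms in $\Omega^*(U)$. We need only the full torus and the subtorus $\{\phi_1=0\}$.

**Lemma 2.** *If $U$ is a box of type $F$, then angular forms give an isomorphism*
$$\Lambda^*\big(\mathfrak g/(\mathfrak g\cap R_F)\big)^*\cong H^*(U_G).$$

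*Proof.* The left side is the restriction of $\Lambda^*R_F^\perp$ to $\mathfrak g$. It injects into $H^*(U_G)$, because a nonzero invariant form on a $G$-orbit in a slice is not exact.

For surjectivity, write $W_F=M\times\mathbf T_F$ as in (1), and use the contraction of $\mathbf T_F$. It fixes the $\zeta_j$ with $j\in\nu(F)$ and shrinks the others. The forward orbit of a compact subset of $U$ thus has compact closure in $U$. Using cutoff functions, Lemma 1 therefore applies to forms on $U$. It replaces $\theta$ by $E_F\theta$, a sum of angular forms multiplied by ordinary forms on
$$\{x\in O,\ \log a_j<\alpha_j\cdot r<\log b_j\text{ for }j\in\nu(F)\}\times(S^1)^{m-\dim F}\subset M .$$
The first factor is convex. Contract it linearly to a point, and then average over $G$. The resulting form agrees on $U_G$ with an element of $\Lambda^*R_F^\perp$.

Each of these three operations is chain homotopic to the identity by Cartan's formula. The motions used preserve $\{\phi\in G\}$, so the homotopy operators descend to restricted forms. Hence every closed form on $U_G$ is cohomologous to an angular form. ∎

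## 4. Invariance

A *family* is a complete submersion that is surjective on integral vectors. We use two consequences of completeness: the map is proper, and the total space has complete polytopes if the base does.

A *long line* $L$ is obtained by subdividing $\mathbb R$ into finitely many closed intervals $I$, gluing the charts $\mathbf T_I$, and taking the locus $\phi=0$. A *long path* is a map $\gamma:L\to B_0$ that is constant near the ends. If $\mathbb R$ is not subdivided, $\gamma$ is constant and Theorem A is trivial. Otherwise $\lceil L\rceil$ is a compact interval with one *special point* for each $I$, namely the center of $\mathbf T_I$. Its endpoints correspond to the unbounded $I$. Away from the special points, $L$ is an ordinary $1$-manifold.

Near a special point, $X=\gamma^*\hat B$ is the part over $\{\phi=0\}$ of a family $\pi$, with total space $\hat X$, over a neighborhood of the center of $\mathbf T_I$. If $I$ is unbounded, this family is a product. As in [P1, §11], $\Omega^*(X)$ consists there of the forms that are locally restrictions of forms in $\Omega^*(\hat X)$. Away from the special points it is the usual complex.

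**Lemma 3.** *Let $u\in\lceil\hat X\rceil$ lie over the special point. A neighborhood of $u$ can be identified with a neighborhood of the center of some $\mathbb R^n\times\mathbf T_P$, with $u$ the center and $\pi=\tilde z_1$. For every $a\in I$, the polytope $P_a=P\cap\{q_1=a\}$ is nonempty, and*
$$R_{P_a}=R_P\cap\{q_1=0\}. \tag{4}$$

*Proof.* For unbounded $I$, use a product chart. Suppose $I$ is bounded, and take any chart centered at $u$. Its polytope $P$ is complete, and $\pi=h\,\mathfrak t^b\tilde z^\alpha$. Surjectivity on integral vectors says that $\alpha$ is primitive. After a monomial change of coordinates, $\pi=e^g\tilde z_1$ near $u$, with $g(u)=0$.

We remove $g$ by Moser's method. For $0\le s\le1$, solve
$$(1+s\,\partial_{r_1}g)\,f_s+(i+s\,\partial_{\phi_1}g)\,f'_s=-g$$
for real regular functions $f_s,f'_s$. This is possible near $u$, because $\partial_{r_1}g$ and $\partial_{\phi_1}g$ vanish on the central stratum. The field $f_s\partial_{r_1}+f'_s\partial_{\phi_1}$ vanishes at $u$, so its flow $\psi_s$ exists near $u$ up to time $1$. The equation says that $\psi_s^*(e^{sg}\tilde z_1)$ is independent of $s$. Thus $\pi\circ\psi_1=\tilde z_1$.

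Now $q_1(P)$ is a closed subinterval of $I$. If one of its endpoints lay in $I^\circ$, then $\pi$ would fail to be surjective on integral vectors along the face of $P$ over that endpoint. So $q_1(P)=I$. Since $q_1$ is bounded on $P$, every $P_a$ has the same recession cone as $P$. This gives (4). ∎

**Proof of Theorem A(a).** For a relatively open interval $J\subset\lceil L\rceil$, let $X_J$ be the part of $X$ over $J$. Call $J$ *good* if $H^*(X_J)\to H^*(B_t)$ is an isomorphism for every $t$ over $J$. We use the following consequence of Mayer–Vietoris for open sets $A,A'\subset X$.

**(M)** If $H^*(A')\to H^*(A\cap A')$ is an isomorphism, so is $H^*(A\cup A')\to H^*(A)$.

*Step 1: an interval with no special point is good.* Lift the coordinate vector field of $J$ to $X_J$ by a partition of unity. By properness, its flow gives $X_J\cong B_t\times J$. The usual homotopy operator, integration along $J$, preserves $\Omega^*$ and proves the claim.

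*Step 2: a small interval $J$ around a special point $o$ is good.* Let $J^+$ be a component of $J\setminus\{o\}$. It corresponds to an endpoint $b$ of $I$. Let $t$ lie over $o$, with tropical coordinate $a\in I^\circ$. As $U$ ranges over open sets, restriction gives maps of complexes of fine sheaves on $\lceil\hat X\rceil$:
$$\Omega^*(U\cap B_t)\longleftarrow\Omega^*(U\cap X)\longrightarrow\Omega^*(U\cap X_{J^+}). \tag{5}$$
We compute their stalk cohomology at a point $u$ over $o$. Use the coordinates of Lemma 3, let $G=\{\phi_1=0\}$, and let $U$ run through small boxes of type $P$ around $u$.

- The set $U\cap X$ is $U_G$.
- The set $U\cap X_{J^+}$ is $U'_G$, where $U'=U\cap W_{P_b}$ is a box of type $P_b$.
- Near $u$, the fiber $B_t$ is the chart $\mathbb R^n\times\mathbf T_{P_a}$. Since $P_a^\circ=P^\circ\cap P_a$, its center is the only point of the compact space $\lceil B_t\rceil$ mapping to $u$. So the sets $U\cap B_t$ form a neighborhood basis of this center, and the stalk can be computed with boxes in this chart.

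In the first two cases, a partition of unity shows that the complex in (5) is the one in Lemma 2. By that lemma and (4), all three stalks have cohomology
$$\Lambda^*\big(\mathfrak g/(\mathfrak g\cap R_P)\big)^*,$$
represented by the same angular forms. So both maps in (5) are isomorphisms on stalk cohomology over $o$.

Apply (S) with $Z_0$ the fiber of $\lceil\hat X\rceil$ over $o$. By properness, preimages of neighborhoods of $o$ are cofinal among neighborhoods of $Z_0$. Hence
$$H^*(B_t)\xleftarrow{\ \cong\ }\varinjlim_{J\ni o}H^*(X_J)\xrightarrow{\ \cong\ }\varinjlim_{J\ni o}H^*(X_{J^+}).$$
In both direct systems the transition maps are isomorphisms. For the right one, this is Step 1. For the left one, given $o\in J'\subset J$, apply (M) and Step 1 to $J=J'\cup(J\setminus\{o\})$. We may therefore delete the limits. Since each component $J^+$ is good, so is $J$.

*Step 3: gluing.* Suppose that $J$, $J'$ and $J\cap J'\neq\emptyset$ are good. Then the restrictions from $X_J$ and from $X_{J'}$ to $X_{J\cap J'}$ are isomorphisms on cohomology. By (M), $J\cup J'$ is good. Cover $\lceil L\rceil$ by small disjoint intervals around the special points and by the open intervals between consecutive special points. Adding these from left to right shows that $\lceil L\rceil$ is good. ∎

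**Proof of Theorem A(b).** Let $\theta$ be a closed form on an end fiber $B$. By (a), $\theta=\hat\theta|_B+d\eta$ with $\hat\theta$ closed. Near that end, $X$ is a product. Pull $\eta$ back to the product, and let $\chi$ be a cutoff function on $L$ supported there and equal to $1$ near the end. Then $\hat\theta+d(\chi\eta)$ is a closed extension of $\theta$. ∎

By (a), $\Psi_\gamma$ is one restriction isomorphism composed with the inverse of another. So it is a well-defined isomorphism of algebras.

For the assertion about connected $B_0$, it suffices to join any two points of a chart $\mathbb R^n\times\mathbf T_Q$ by a chain of long paths. Points in one slice are joined by a smooth path. For $u\in\mathbb Z^m$, the slices over $q$ and $q+lu$ are joined by the locus $\phi=0$ of the map $\mathbf T_{[0,l]}\to\mathbf T_Q$, $\tilde w\mapsto\mathfrak t^q\tilde w^u$. Both kinds of path can be reparametrized to be constant near their ends. Finally, any two points of $Q$ are joined in $Q$ by a polygonal path with rational directions, since $Q$ is convex with nonempty interior.

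This completes the proof of invariance.

## 5. Stokes' theorem

In a chart, the integral of a top-degree form is defined as the sum of its integrals over the slices at the vertices of $P$.

**Lemma 4.** *Let $B$ be oriented and $N$-dimensional, possibly with boundary. Forms in $\Omega_c^N(B)$ are integrable, and $\int_Bd\theta=\int_{\partial B}\theta$ for $\theta\in\Omega_c^{N-1}(B)$.*

*Proof.* By a partition of unity we may work in a chart $M\times\mathbf T_P$, where $M$ is $\mathbb R^n$ or a half-space. Since the supports are complete, we may take $P$ complete.

*Integrability.* Let $\mathcal S$ be the set of faces of positive dimension. By (2), the coefficient $f$ of a top form vanishes on their strata. So $f=\Delta_{\mathcal S}f$, and $|f|\le Cw_{\mathcal S}^{1/2}$.

Consider the slice at a vertex $q$. On the support of $f$, the functions $\alpha_j\cdot r$ for $j\in\nu(q)$ are bounded above. So $-r$ lies in a translate of the cone $\mathbb R_{\ge0}(P-q)$. Each nonzero term of $w_{\mathcal S}$ on this slice is $e^{\alpha\cdot r}$, where the corresponding $\ell$ vanishes on $P$ only at $q$. Thus $\alpha$ is positive on the cone minus $0$, and $w_{\mathcal S}^{1/2}$ is integrable over the support. This also shows that, for supports in a fixed compact set, the integral is bounded by a multiple of a seminorm.

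*Stokes' formula.* Put $\lambda(\theta)=\int_Bd\theta-\int_{\partial B}\theta$. We induct on $m=\dim P$, the case $m=0$ being classical. By induction, $\lambda$ vanishes on forms supported off the central stratum. It is invariant under $\Phi_\tau^*$, since $\Phi_\tau$ translates each slice. Let $\chi$ be a compactly supported smooth function of the $|\zeta_j|^2$, equal to $1$ near $\zeta=0$. By Lemma 1,
$$\lambda(\theta)=\lambda(\Phi_\tau^*\theta)=\lambda(\chi\,\Phi_\tau^*\theta)\longrightarrow\lambda(\chi\,E_P\theta)\qquad(\tau\to\infty).$$
The form $E_P\theta$ is killed by a space of vectors of dimension $m+\dim R_P$. A nonzero $(N-1)$-form has a one-dimensional kernel. So $E_P\theta=0$ unless $P$ is a compact interval $[a,b]$.

In that case $E_P\theta=g(x)\,dx_1\wedge\dots\wedge dx_n\wedge d\phi$. This form is closed and restricts to zero on the boundary. Hence $\lambda(\chi E_P\theta)$ is a multiple of
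$$\int_{q=a}\partial_r\chi\,dr+\int_{q=b}\partial_r\chi\,dr=-1+1=0 .\qquad∎$$

## 6. Compact supports, duality and integrals

**Lemma 5.** *Let $W=\mathbb R^n\times\mathbf T_P$, where $P$ contains no line and has recession cone $\sigma$. Then $\dim H_c^{n+2m}(W)=1$. If $\sigma$ is simplicial of dimension $k$, then $\dim H_c^*(W)=2^{m-k}$.*

*Proof.* Let $\sigma^\vee$ be the dual cone, and define
$$\mu:\lceil W\rceil\to Y=\mathbb R^n\times\sigma^\vee,\qquad \mu=(x,y),\quad y=\sum_j|\zeta_j|^2\alpha_j .$$
This map is proper, because on the stratum of $F$ we have $y\cdot(p-q_F)=\sum_j\ell_j(p)|\zeta_j|^2$.

The cone $\sigma^\vee$ is the disjoint union of the relatively open normal cones
$$C_F=\Big\{\sum_{j\in\nu(F)}c_j\alpha_j:\ c_j>0\Big\},$$
and the stratum of $F$ maps into $\mathbb R^n\times C_F$. Given $y=\sum c_j\alpha_j\in C_F$, the function
$$\sum_{j\in\nu(F)}\big(\tfrac12e^{2\alpha_j\cdot r}-c_j\,\alpha_j\cdot r\big)$$
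is strictly convex and proper on $\mathbb R^m/V_F$. It therefore has exactly one critical point. This says that $\mu^{-1}(x,y)$ is a single nonempty level set of $(x,|\zeta_1|,\dots,|\zeta_s|)$. Boxes of type $F$ form a neighborhood basis of that level set.

By Lemma 2, the stalk of $\mu_*\Omega^*$ at $(x,y)$ thus has cohomology $\Lambda^*R_F^\perp$. Since $F$ is the face on which $y$ is minimal, $R_F=\operatorname{span}(\sigma\cap y^\perp)$.

Let $\mathcal A^*\subset\mu_*\Omega^*$ be the subsheaf of forms that are angular locally on $Y$. Its stalks are $\Lambda^*R_F^\perp$ and its differential is zero, so its inclusion is a quasi-isomorphism. The sheaves $\mu_*\Omega^*$ are fine and $\mu$ is proper. Hence (S) gives
$$H_c^i(W)\cong\bigoplus_{j=0}^mH_c^{i-j}(Y,\mathcal A^j).$$
Since $\dim Y=n+m$, only $j=m$ contributes when $i=n+2m$. The sheaf $\mathcal A^m$ is the constant sheaf $\mathbb R$ on $\operatorname{int}Y\cong\mathbb R^{n+m}$, extended by zero. This proves the first assertion.

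For the second, choose a basis $u_1,\dots,u_m$ of $\mathbb R^m$ whose first $k$ members generate $\sigma$. Let $\beta_1,\dots,\beta_m$ be the dual angular $1$-forms, and write $\beta_A=\bigwedge_{i\in A}\beta_i$. In the coordinates $y_i=y\cdot u_i$,
$$Y=\mathbb R^n\times[0,\infty)^k\times\mathbb R^{m-k},\qquad R_F=\operatorname{span}\{u_i:i\le k,\ y_i=0\}.$$
So $\mathcal A^*$ has one summand for each $A\subset\{1,\dots,m\}$. This summand is the constant sheaf $\mathbb R\beta_A$ on
$$Y_A=\{y_i>0\text{ for all }i\in A\text{ with }i\le k\},$$
extended by zero. If $A\supset\{1,\dots,k\}$, then $Y_A\cong\mathbb R^{n+m}$ contributes one dimension. Otherwise $Y_A$ has a factor $[0,\infty)$, so $H_c^*(Y_A)=0$. ∎

**Proof of Theorem B.** First let $B=W$ be a chart, with the notation just introduced. By Lemma 2, $H^*(W)$ has basis $\beta_A$, for $A\subset\{k+1,\dots,m\}$. Since $P$ contains no line, it has a vertex, whose slice $\mathbb R^{n+m}\times(S^1)^m$ is open in $W$. Let $\omega$ be a compactly supported top form on this $\mathbb R^{n+m}$ with integral $1$. Write $A^c=\{1,\dots,m\}\setminus A$.

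The closed form $\omega\wedge\beta_{A^c}\in\Omega_c^*(W)$ pairs nontrivially with $\beta_A$ and trivially with the other basis elements. So $H^*(W)\to H_c^*(W)^*$ is injective. By Lemma 5 it is an isomorphism.

In general, partitions of unity show that the algebraic duals $U\mapsto\Omega_c^{N-*}(U)^*$ form a complex of fine sheaves on $\lceil B\rceil$. By Lemma 4, $\theta\mapsto\int\theta\wedge(\cdot)$ is a chain map from $\Omega^*$ to this complex, with the usual signs. It is an isomorphism on cohomology over every chart, and hence on stalks. Now (S), with $Z_0=\lceil B\rceil$, gives the duality.

If $B$ is compact, applying duality twice identifies $H^*(B)$ with its algebraic double dual. It is therefore finite-dimensional. ∎

**Proof of Theorem A(c).** Let the fibers and $\hat\theta$ have dimension and degree $N$, and fix $t\in L$. Consider a chart of $B_t$. If its polytope contains a line, all top forms on it vanish by (2). Otherwise Lemmas 4 and 5 show that its $H_c^N$ is generated by any bump form of nonzero integral in a vertex slice. By a partition of unity, $\hat\theta|_{B_t}$ is therefore cohomologous to a finite sum of bump forms $\omega_i$, supported in arbitrarily small balls in vertex slices.

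Near such a ball, $X\to L$ is a product. This follows from Step 1 if $t$ does not lie over a special point. Otherwise it follows from Lemma 3, where now $m=1$ and $P=I$. So, over a small good interval $J$ around the image of $t$, each $\omega_i$ extends by pullback and by zero to a closed form $\hat\omega_i$ with constant fiber integral.

Since $J$ is good, $\hat\theta-\sum\hat\omega_i$ is exact on $X_J$. By Lemma 4, the fiber integral of $\hat\theta$ is constant over $J$. As $\lceil L\rceil$ is connected, it is constant on $L$. ∎
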